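\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\X{\mathcal X}
\def\F{\mathcal F}
\def\E{\mathcal E}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A single null set for ergodic averages]{A single null set for ergodic averages along subquadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\X,\mu,T)$ be a measure preserving system and let $f\in L^\infty(\mu)$. We prove that, for $\mu$-a.e. $x$, the averages
\[
\frac1N\sum_{n=1}^N f(T^{\lfloor\alpha n^c\rfloor}x)
\]
converge simultaneously for all $\alpha\ne0$ and all $c\in(1,2)$. In fact one null set serves for all logarithmico-exponential functions that grow faster than $t$ and slower than some power $t^{2-\varepsilon}$. The latter statement holds for $f\in\bigcap_{p<\infty}L^p(\mu)$ and fails on $L^p(\mu)$ for each finite $p$.
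\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\bf measure preserving system} $(X,\X,\mu,T)$ consists of a Lebesgue probability space and an invertible transformation preserving $\mu$. For $f\in L^1(\mu)$, we write $f^*$ for its conditional expectation on the $T$-invariant sets.

Given a real function $b$, consider the averages
\begin{equation}\label{eq:avg}
\frac1N\sum_{n=1}^N f(T^{\lfloor b(n)\rfloor}x).
\end{equation}
A subsequence ergodic theorem asserts that they converge outside a null set, and that set depends on $b$. The natural choices of $b$ come in uncountable families. The problem studied here is whether a typical orbit is good for a whole family at once.

For a fixed real polynomial, convergence is due to Bourgain \cite{Bourgain89}. For a fixed fractional power, it was proved by Wierdl in 1989.

\begin{thm}\label{thm:wierdl}
$($\cite[Theorem 4.3]{Wierdl89}$)$ Fix a non-integer $c>1$ and let $b(t)=t^c$. In every measure preserving system, if $f\in L^p(\mu)$ with $p>1$, then \eqref{eq:avg} converges for $\mu$-a.e. $x$.
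\end{thm}

This was extended to large classes of Hardy field functions in \cite{BW96,BKQW05}. Fragkos \cite{Fragkos26} has recently proved the analogue along fractional powers of primes for every non-integer $c>1$. In all these theorems the sequence is fixed before the null set is chosen.

The model for a null set that is independent of a parameter is the theorem of Wiener and Wintner from 1941.

\begin{thm}\label{thm:ww}
$($\cite{WW41}$)$ In every measure preserving system, if $f\in L^1(\mu)$, then for $\mu$-a.e. $x$ the averages $\frac1N\sum_{n=1}^N e^{2\pi in\theta}f(T^nx)$ converge for all $\theta\in\R$.
\end{thm}

Versions with Hardy field phases and along the primes appear in \cite{EK16} and \cite{FFKLMS26}. There the parameter sits in the weight, and the sampling times are fixed. Theorem~\ref{thm:ww} does give a common null set for the times $\lfloor\alpha n\rfloor$, because sampling along them amounts to inserting a bounded almost periodic weight (see \cite{BL85}). No such reduction is available for sequences of density zero. A union bound also fails. At length $N$ there are at least of the order of $N^c$ different sequences $\lfloor\alpha n^c\rfloor$ with $\alpha\in[1,2]$, and the exceptional set for one of them can have measure of order $1/N$.

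We solve the problem for subquadratic growth. Call a set or a function {\bf definable} if it is first-order definable, with real parameters, in $(\R,+,\cdot,<,\exp)$. Every logarithmico-exponential function, that is, every function built from $t$ and real constants by arithmetic operations, $\exp$ and $\log$, is definable. Let $\mathcal S$ be the class of definable functions $b:[1,\infty)\to\R$ such that, as $t\to\infty$,
\[
|b(t)|/t\to\infty\qquad\text{and}\qquad b(t)=O(t^{2-\varepsilon})\ \text{ for some }\varepsilon=\varepsilon(b)>0.
\]
It contains $\alpha t^c$ and $\alpha t\log t$ for all $\alpha\ne0$ and $c\in(1,2)$. It also contains every finite sum $\sum_i\alpha_it^{c_i}$ whose leading exponent lies in $(1,2)$.

\begin{thm}\label{TA}
Let $(X,\X,\mu,T)$ be a measure preserving system, and let $f\in L^p(\mu)$ for every $p<\infty$. There is a set $X_f$ of full measure such that
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f(T^{\lfloor b(n)\rfloor}x)=f^*(x)
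\qquad\text{for all }x\in X_f\text{ and all }b\in\mathcal S.
\]
\end{thm}

In particular, the sequence may be chosen after the orbit has been seen. In contrast with Theorem~\ref{thm:wierdl}, no finite exponent $p$ is enough. Nor can definability be replaced by bounds on derivatives.

\begin{thm}\label{TB}
Let $(X,\X,\mu,T)$ be an aperiodic measure preserving system.
\begin{itemize}
\item[(i)] For every $p\in[1,\infty)$ there are $f\in L^p(\mu)$ and $c_1,\dots,c_k\in(1,2)$ with the following property. For $\mu$-a.e. $x$, the averages \eqref{eq:avg} with $b(t)=\sum_i\alpha_it^{c_i}$ are unbounded for a residual set of $\alpha\in(1,2)^k$.
\item[(ii)] Let $1<\gamma<c<2$ and $\varepsilon>0$. There is a set $E$ with $\mu(E)<\varepsilon$ and the following property. For $\mu$-a.e. $x$ there is a smooth function $\phi$, with $\phi^{(j)}(t)=O_j(t^{\gamma-j})$ for all $j\ge0$, such that
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N1_E(T^{\lfloor n^c+\phi(n)\rfloor}x)\ge\frac12.
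\]
\end{itemize}
\end{thm}

We have not found the uniform problem treated in the literature, even for the one-parameter family $\alpha n^{3/2}$. Our proof does not reach quadratic growth, and we leave the case $c\ge2$ open.

The proof compares the sum in \eqref{eq:avg} with an integral. Making such a comparison with a power saving, after smoothing in the time variable, is a technique used for fixed sequences by Xiao \cite[Section 2]{Xiao25}. To make it uniform in $b$, we count all polynomial arcs of height $N^c$ along which a given oscillating function has a large average. Decoupling shows that, at unit resolution, there are at most about $N^{2c-1}$ of them. An exceptional sequence produces about $N$ such arcs through the shifts $n\mapsto n+s$, a device from Vinogradov's method (see \cite[Chapter 5]{Vaughan97}). Definability ensures that an arc nearly determines the shift and the initial point of the orbit. Hence only about $N^{2c-2}$ of $N^c$ consecutive initial points are exceptional, which is a small proportion when $c<2$.

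The use of decoupling to bound maximal functions over families of curves goes back to Wolff \cite{Wolff00}. See \cite{CGY23,Zahl23} for maximal functions over multi-parameter families in the plane, and \cite{Laba21} for dilates of Cantor measures.

\medskip
\noindent\textbf{Structure of the paper.}
In Section~2 we deduce Theorem~\ref{TA} from a moment estimate, Theorem~\ref{thm:moment}, which is proved in Section~3. Appendix~\ref{app:def} contains the arguments about definable families. Appendix~\ref{app:counter} proves Theorem~\ref{TB}.

\medskip
\noindent\textbf{Notation.}
On $\R^n$, $|\cdot|$ is the maximum norm, and $\|y\|_{\R/\Z}$ is the distance from $y\in\R$ to $\Z$. We write $A\lesssim B$ for $A\le CB$, and subscripts show what $C$ may depend on. A function is $1$-bounded if its modulus is at most $1$. The {\bf spectrum} of a bounded continuous function is the support of its distributional Fourier transform, taken with the kernel $e^{-2\pi i\xi\cdot y}$.

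\section{Reduction to Theorem \ref{thm:moment}}

We first isolate the properties of $\mathcal S$ that will be used.

\begin{defn}\label{def:reg}
Let $c\in[1,2)$, let $k\ge0$ be an integer, and let $\eta>0$ satisfy
\begin{equation}\label{eq:eta}
(2k+20)\eta\le2-c.
\end{equation}
Put $D=\lceil4/\eta\rceil$. A family $\F$ of real $C^{D+1}$ functions on a half-line $[t_0,\infty)$, $t_0\ge1$, is {\bf regular} with parameters $(c,k,\eta)$ if the following hold for all $N\ge t_0$, $\Delta>0$ and $y_0,\dots,y_{k+1}\in\R$.
\begin{itemize}
\item[(R1)] For $b\in\F$ and $t\ge t_0$,
\[
|b^{(j)}(t)|\le t^{c-j+\eta}\quad(0\le j\le D+1),\qquad
|b^{(j)}(t)|\ge t^{c-j-\eta}\quad(j=1,2).
\]
\item[(R2)] The number of integers $s\in[N,2N]$ for which some $b\in\F$ satisfies
\[
|N^jb^{(j)}(s)-y_j|\le\Delta\qquad(1\le j\le k+1)
\]
is $\lesssim_\F N^{2\eta}(1+\Delta N^{1-c})$.
\item[(R3)] For each $s\in[N,2N]$, the number of integers $m$ for which some $b\in\F$ satisfies
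\[
|N^j(m+b)^{(j)}(s)-y_j|\le\Delta\qquad(0\le j\le k)
\]
is $\lesssim_\F N^{\eta}(1+\Delta)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:cover}
There are countably many regular families such that every $b\in\mathcal S$ agrees on a half-line with a member of one of them. Moreover, every $b\in\mathcal S$ satisfies $b/b'=O(t)$ and $b''/b'=O(1/t)$ as $t\to\infty$.
\end{lemma}

Lemma~\ref{lem:cover} is proved in Appendix~\ref{app:def}.

\subsection{The limit of the integrals}

\begin{lemma}\label{lem:cont}
Let $f\in L^1(\mu)$. For $\mu$-a.e. $x$, every $b\in\mathcal S$ and every sufficiently large $t_1$,
\[
\lim_{N\to\infty}\frac1N\int_{t_1}^Nf(T^{\lfloor b(t)\rfloor}x)\,dt=f^*(x).
\]
\end{lemma}

\begin{proof}
Put $S_x(y)=\int_0^y\bigl(f(T^{\lfloor z\rfloor}x)-f^*(x)\bigr)\,dz$. By Birkhoff's theorem for $T$ and $T^{-1}$, almost every $x$ satisfies $S_x(y)=o(|y|)$ as $y\to\pm\infty$. This condition does not involve $b$. Integration by parts gives
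\[
\int_{t_1}^N\bigl(f(T^{\lfloor b(t)\rfloor}x)-f^*(x)\bigr)\,dt
=\left[\frac{S_x(b(t))}{b'(t)}\right]_{t_1}^N+\int_{t_1}^N\frac{S_x(b(t))\,b''(t)}{b'(t)^2}\,dt.
\]
Both terms are $o(N)$ by the last assertion of Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Reduction to one frequency range}

Fix a regular family $\F$ with parameters $(c,k,\eta)$, and put
\[
\kappa=\frac{\eta}{2(D+1)^2}.
\]
In this subsection and the next, implied constants depend only on $\F$, and $N$ is an integer that is large in terms of $\F$. For a bounded function $V:\R\to\C$ and a real function $a$, define
\begin{align*}
\Sigma_N(V,a)&=\max_{N'}\Bigl|\sum_{N\le n<N'}V(a(n))\Bigr|,\\
\E_N(V,a)&=\max_{N'}\Bigl|\sum_{N\le n<N'}V(a(n))-\int_N^{N'}V(a(t))\,dt\Bigr|,
\end{align*}
where $N'$ runs over the integers in $[N,2N]$. Call a continuous function $g:\R\to\C$ {\bf $N$-admissible} if it is $1$-bounded and its spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$ for some $\lambda$ with
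\begin{equation}\label{eq:lambda}
N^{1-c-2\eta}\le\lambda\le N^\eta.
\end{equation}

\begin{lemma}\label{lem:freq}
Let $w:\Z\to\C$ be $1$-bounded and put $W(y)=w(\lfloor y\rfloor)$. There are $N$-admissible functions $g_1,\dots,g_L$, with $L\lesssim\log N$, such that
\[
\E_N(W,m+b)\lesssim N^{1-\eta}+\sum_{l=1}^L\Sigma_N(g_l,m+b)\qquad\text{for all }m\in\Z,\ b\in\F.
\]
\end{lemma}

\begin{proof}
Write $a=m+b$. By (R1), $a'$ is monotone and $|a'|\gtrsim N^{c-1-\eta}$ on $[N,2N]$. Integration by parts therefore gives, for every bounded $C^1$ function $U$ and every $N'\in[N,2N]$,
\begin{equation}\label{eq:ibp}
\Bigl|\int_N^{N'}U'(a(t))\,dt\Bigr|\lesssim N^{1-c+\eta}\|U\|_\infty.
\end{equation}

\medskip
\noindent\textbf{Step 1. Smoothed functions.}
Fix a Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $\varphi_\lambda(y)=\lambda\varphi(\lambda y)$ and $\Lambda=N^\eta$. Let $\lambda$ run over those numbers $2^{-i}\Lambda$, $i\ge0$, that satisfy \eqref{eq:lambda}, and let $\lambda_0$ be half of the smallest one. If $\|V\|_\infty\lesssim1$, then
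\[
V*\varphi_\Lambda=V*\varphi_{\lambda_0}+\sum_\lambda V_\lambda,\qquad V_\lambda=V*(\varphi_\lambda-\varphi_{\lambda/2}),
\]
and each $V_\lambda$ is a bounded multiple of an $N$-admissible function.

On $[N,2N]$, the derivative of $t\mapsto(V*\varphi_{\lambda_0})(a(t))$ is $O(\lambda_0N^{c-1+\eta})=O(N^{-\eta})$. Hence $\E_N(V*\varphi_{\lambda_0},a)\lesssim N^{1-\eta}$. Since $\varphi-\varphi_{1/2}$ has a Schwartz primitive, $V_\lambda$ has a primitive of size $O(1/\lambda)$. By \eqref{eq:ibp}, the integrals of the functions $V_\lambda(a(t))$ contribute $O(N^{3\eta})$ in total. As $\eta\le1/20$, we obtain
\begin{equation}\label{eq:smoothed}
\E_N(V*\varphi_\Lambda,a)\lesssim N^{1-\eta}+\sum_\lambda\Sigma_N(V_\lambda,a).
\end{equation}

\medskip
\noindent\textbf{Step 2. The jumps of $W$.}
Put
\[
\chi(y)=\frac{\sin^2\pi y}{\pi^2y^2}+\frac{\cos^2\pi y}{\pi^2(y+1/2)^2},\qquad
Q(y)=\sum_{l\in\Z}\chi(\Lambda(y-l)).
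\]
The function $\chi$ is comparable to $(1+|y|)^{-2}$, has integral $2$, and has spectrum in $[-1,1]$. Thus $0\le Q\lesssim1$. By Poisson summation, $Q$ is a trigonometric polynomial of degree at most $\Lambda$ with mean $2/\Lambda$. In particular, $Q=Q*\varphi_\Lambda$. The function $Q-2/\Lambda$ has a primitive of size $O(1)$, so \eqref{eq:ibp} gives
\[
\int_N^{2N}Q(a(t))\,dt\lesssim N^{1-\eta}.
\]
Since $W(y-z)=W(y)$ for $|z|<\|y\|_{\R/\Z}$, we also have
\[
|W(y)-W*\varphi_\Lambda(y)|\lesssim(1+\Lambda\|y\|_{\R/\Z})^{-2}\lesssim Q(y).
\]
Consequently,
\[
\E_N(W,a)\lesssim\E_N(W*\varphi_\Lambda,a)+\E_N(Q*\varphi_\Lambda,a)+N^{1-\eta}.
\]
Now apply \eqref{eq:smoothed} to $V=W$ and to $V=Q$. The resulting admissible functions do not depend on $a$.
\end{proof}

\subsection{Counting exceptional translates}

The next lemma is the only place where Theorem~\ref{thm:moment} enters.

\begin{lemma}\label{lem:count}
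If $g$ is $N$-admissible, then
\[
\#\Bigl\{m\in\Z\cap[1,N^c]:\ \sup_{b\in\F}\Sigma_N(g,m+b)>N^{1-2\kappa}\Bigr\}\lesssim N^{2c-2+(2k+16)\eta}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set being counted, and let $\lambda$ be the frequency attached to $g$. Set
\[
\delta=N^{-2\kappa},\qquad R=\lfloor N^{1-\eta}\rfloor,\qquad Y=\lambda N^{c+2\eta},\qquad F(y)=g(y/\lambda).
\]
By \eqref{eq:lambda}, $N\le Y\le N^{c+3\eta}$, so \eqref{eq:eta} gives $R\le Y\le R^2$. The spectrum of $F$ lies in $\{1/2\le|\xi|\le2\}$, and $\|F'\|_\infty\lesssim1$ by Bernstein's inequality. Hence
\[
A(\mathbf p)=\frac1R\sum_{h=0}^{R-1}F\Bigl(\sum_{j=0}^Dp_j(h/R)^j\Bigr),\qquad\mathbf p\in\R^{D+1},
\]
is $1$-bounded and has Lipschitz constant $O(1)$. Let
\[
\Omega=\{\mathbf p:\ |\mathbf p|\le Y-1,\ |A(\mathbf p)|\ge\delta/4\}.
\]

\medskip
\noindent\textbf{Step 1. Few unit cubes meet $\Omega$.}
Each point of $\Omega$ is the center of a cube of side comparable to $\delta$ on which $|A|\ge\delta/8$. Choose one point of $\Omega$ in each unit lattice cube that meets $\Omega$. The corresponding small cubes lie in $[-Y,Y]^{D+1}$ and have bounded overlap. Theorem~\ref{thm:moment}, with $\varepsilon=\eta$, shows that the number of unit lattice cubes meeting $\Omega$ is
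\begin{equation}\label{eq:cubes}
\lesssim\delta^{-D(D+1)-(D+1)}R^{\eta-1}Y^2\lesssim\lambda^2N^{2c-1+7\eta}.
\end{equation}
Here we used $\delta^{-(D+1)^2}=N^\eta$.

\medskip
\noindent\textbf{Step 2. An exceptional translate visits $\Omega$ many times.}
For each $m\in\mathcal M$, choose $b\in\F$ with $\Sigma_N(g,m+b)>\delta N$, and write $a=m+b$. For an integer $s\in[N,2N]$, define $\mathbf p(m,s)\in\R^{D+1}$ by
\[
p_j(m,s)=\lambda R^ja^{(j)}(s)/j!\qquad(0\le j\le D).
\]
By (R1), $|\mathbf p(m,s)|\lesssim\lambda N^{c+\eta}$, so $|\mathbf p(m,s)|\le Y-1$. For $0\le h<R$, Taylor's formula gives
\[
\Bigl|\lambda a(s+h)-\sum_{j=0}^Dp_j(m,s)(h/R)^j\Bigr|\lesssim\lambda N^{c+\eta}(R/N)^{D+1}\le N^{-1}.
\]
It follows that
\[
A(\mathbf p(m,s))=\frac1R\sum_{h=0}^{R-1}g(a(s+h))+O(N^{-1}).
\]
Sum this over $N\le s<N'$. The result differs from $\sum_{N\le n<N'}g(a(n))$ by $O(R)$, and $R=o(\delta N)$ because $2\kappa<\eta$. Therefore
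\[
\sum_{N\le s<2N}|A(\mathbf p(m,s))|\ge\delta N/2.
\]
So $\mathbf p(m,s)\in\Omega$ for at least $\delta N/4\gtrsim N^{1-\eta}$ values of $s$.

\medskip
\noindent\textbf{Step 3. A unit cube is visited few times.}
Fix a unit cube, and note that $k+1\le D$. There are numbers $y_j$, depending only on the cube, such that whenever $\mathbf p(m,s)$ lies in it,
\[
|N^ja^{(j)}(s)-y_j|\le j!\,(N/R)^j\lambda^{-1}\lesssim N^{(k+1)\eta}\lambda^{-1}\qquad(0\le j\le k+1).
\]
By (R2) and the lower bound in \eqref{eq:lambda}, this allows $O(N^{(k+5)\eta})$ values of $s$. By (R3) and the upper bound in \eqref{eq:lambda}, each of them allows $O(N^{(k+2)\eta}\lambda^{-1})$ values of $m$.

We now count the pairs $(m,s)$ with $\mathbf p(m,s)\in\Omega$ in two ways. Step~2 and \eqref{eq:cubes} give
\[
N^{1-\eta}\,\#\mathcal M\lesssim\lambda^2N^{2c-1+7\eta}\cdot N^{(2k+7)\eta}\lambda^{-1}\le N^{2c-1+(2k+15)\eta},
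\]
which is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

Fix a regular family $\F$. Let $W(y)=w(\lfloor y\rfloor)$, where $w$ is $1$-bounded. Apply Lemma~\ref{lem:count} to each of the $O(\log N)$ functions supplied by Lemma~\ref{lem:freq}. For large $N$, we obtain from \eqref{eq:eta} that
\begin{equation}\label{eq:finitary}
\#\Bigl\{m\in\Z\cap[1,N^c]:\ \sup_{b\in\F}\E_N(W,m+b)>N^{1-\kappa}\Bigr\}\lesssim_\F N^{c-\eta}.
\end{equation}

We pass to $X$ by Calder\'on's transference argument \cite{Calderon68}. Let $N$ run over large powers of two, and put
\[
f_N=N^{-\kappa/2}f\,1_{\{|f|\le N^{\kappa/2}\}},\qquad W_{N,x}(y)=f_N(T^{\lfloor y\rfloor}x),
\]
\[
E_N=\Bigl\{x:\ \sup_{b\in\F}\E_N(W_{N,x},b)>N^{1-\kappa}\Bigr\}.
\]
By (R1), only the values $f_N(T^jx)$ with $|j|\le N^2$ occur here. For each $b$, the quantity $\E_N(W_{N,x},b)$ is a continuous function of these values. Thus $E_N$ is the preimage of an open set, and is measurable. Since $\E_N(W_{N,T^mx},b)=\E_N(W_{N,x},m+b)$, \eqref{eq:finitary} yields
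\[
\mu(E_N)=\frac1{\lfloor N^c\rfloor}\int_X\#\{m\in\Z\cap[1,N^c]:T^mx\in E_N\}\,d\mu(x)\lesssim_\F N^{-\eta}.
\]
Chebyshev's inequality in $L^{6/\kappa}(\mu)$ shows that
\[
E_N'=\Bigl\{x:\max_{|j|\le N^2}|f(T^jx)|>N^{\kappa/2}\Bigr\}
\]
has measure $O_{f,\kappa}(N^{-1})$.

By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of the sets $E_N\cup E_N'$. Fix such an $x$. For all powers of two $N\ge N_0(x)$ and all $b\in\F$, the function $W_x(y)=f(T^{\lfloor y\rfloor}x)$ satisfies $\E_N(W_x,b)\le N^{1-\kappa/2}$. Let $N_1\ge N_0(x)$ be a power of two. Adding the dyadic blocks gives
\[
\sum_{N_1\le n<M}f(T^{\lfloor b(n)\rfloor}x)=\int_{N_1}^Mf(T^{\lfloor b(t)\rfloor}x)\,dt+O_\kappa(M^{1-\kappa/2})
\]
for all integers $M\ge N_1$ and all $b\in\F$.

Discard the null sets arising from the countably many families of Lemma~\ref{lem:cover}, together with the null set of Lemma~\ref{lem:cont}. The remaining set $X_f$ has the required property.\hfill$\square$

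\section{Proof of Theorem \ref{thm:moment}}

It remains to prove the estimate used in Lemma~\ref{lem:count}.

\begin{thm}\label{thm:moment}
Let $D\in\N$ and $\varepsilon>0$. Let $F:\R\to\C$ be continuous and $1$-bounded, with spectrum in $\{1/2\le|\xi|\le2\}$. For every $R\in\N$ and every real $Y\in[R,R^2]$,
\begin{equation}\label{eq:moment}
\int_{[-Y,Y]^{D+1}}\Bigl|\frac1R\sum_{h=0}^{R-1}F\Bigl(\sum_{j=0}^Dp_j(h/R)^j\Bigr)\Bigr|^{D(D+1)}d\mathbf p\lesssim_{D,\varepsilon}R^{\varepsilon-1}Y^2.
\end{equation}
\end{thm}

\noindent\textbf{Proof strategy for Theorem \ref{thm:moment}.}
As a function of $\mathbf p$, the average in \eqref{eq:moment} has its spectrum on the cone over the moment curve. We cut the spectrum of $F$ into short intervals once, and then decouple repeatedly in the variable $h$. As the intervals of summation shrink, fewer coefficients of the polynomial can be resolved, and we decouple in fewer dimensions. This iteration is due to Pramanik and Seeger \cite{PS07}. Closely related inequalities for cones over curves are proved in \cite{BGHS21,GGW24}. We give a direct deduction of the form that we need from the theorem of Bourgain, Demeter and Guth.

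\begin{thm}\label{thm:bdg}
$($\cite{BDG16}; see also \cite{GLYZ21}$)$ Let $d,K\in\N$ and $q=d(d+1)$. Let $G_1,\dots,G_K$ be Schwartz functions on $\R^d$. Suppose that the spectrum of $G_l$ lies within distance $4K^{-d}$ of the arc
\[
\{(v,v^2,\dots,v^d):(l-1)/K\le v\le l/K\}.
\]
Then, for every $\varepsilon>0$,
\[
\Bigl\|\sum_{l=1}^KG_l\Bigr\|_q\lesssim_{d,\varepsilon}K^\varepsilon\Bigl(\sum_{l=1}^K\|G_l\|_q^2\Bigr)^{1/2}.
\]
\end{thm}

\subsection{Localization}

By Theorem~\ref{thm:bdg} and H\"older's inequality, we may fix an integer $K=K(D,\varepsilon)\ge2$ so large that, for all $1\le d\le D$ and all $G_l$ as in that theorem,
\begin{equation}\label{eq:dec}
\Bigl\|\frac1K\sum_{l=1}^KG_l\Bigr\|_q^q\le K^{\varepsilon-d(d+1)/2}\cdot\frac1K\sum_{l=1}^K\|G_l\|_q^q.
\end{equation}
Implied constants may now depend on $D$, $\varepsilon$ and $K$. A smooth partition of unity in frequency splits $F$ into $O(1)$ functions of size $O(1)$, each with spectrum in an interval of length $K^{-D}$. We may therefore assume that $|F|\le1/2$ and that the spectrum of $F$ lies in
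\begin{equation}\label{eq:spec}
[\xi_0-K^{-D},\xi_0+K^{-D}],\qquad\text{where }1/2\le|\xi_0|\le2.
\end{equation}

Fix a $1$-bounded Schwartz function $\psi$ on $\R^{D+1}$, with spectrum in $[-1,1]^{D+1}$, such that $|\psi|\ge1/2$ on $[-1,1]^{D+1}$. Let $\ell$ be the largest integer with $K^\ell\le R$. For $0\le i\le\ell$, let $\mathcal I_i$ be the partition of $[0,1)$ into half-open intervals of length $K^{-i}$. For $I\in\mathcal I_i$, put
\[
G_I(\mathbf p)=\psi(\mathbf p/Y)\,\frac1{R|I|}\sum_{\substack{h\in\Z\\h/R\in I}}F\Bigl(\sum_{j=0}^Dp_j(h/R)^j\Bigr).
\]
These are Schwartz functions, because all derivatives of $F$ are bounded. The sum has at most $2R|I|$ terms, so
\begin{equation}\label{eq:trivial}
|G_I(\mathbf p)|\le|\psi(\mathbf p/Y)|\le1.
\end{equation}
For $i<\ell$, the function $G_I$ is the mean of the $K$ functions $G_J$ with $J\in\mathcal I_{i+1}$ and $J\subset I$.

Let $d_i$ be the largest $d\in\{1,\dots,D\}$ with
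\begin{equation}\label{eq:di}
YK^{-id}\ge(2K)^D,
\end{equation}
and let $d_i=0$ if there is no such $d$. Define
\[
q_i=\max\{2,d_i(d_i+1)\},\qquad M_i=K^{-i}\sum_{I\in\mathcal I_i}\int_{\R^{D+1}}|G_I|^{q_i}.
\]
Both $d_i$ and $q_i$ are nonincreasing in $i$.

\subsection{One decoupling step}

\begin{lemma}\label{lem:step}
For $0\le i<\ell$, we have $M_i\le K^{\varepsilon-d_i(d_i+1)/2}M_{i+1}$.
\end{lemma}

\begin{proof}
If $d_i=0$, this follows from convexity. Suppose that $d=d_i\ge1$, and fix $I=[u,u+K^{-i})\in\mathcal I_i$. Introduce linear coordinates $r_0,\dots,r_D$ on $\R^{D+1}$ through the identity
\[
\sum_{j=0}^Dp_jt^j=\sum_{j=0}^Dr_jK^{ij}(t-u)^j.
\]
Freeze $r_0$ and $r_{d+1},\dots,r_D$. We locate the spectrum of $G_J$ as a function of $(r_1,\dots,r_d)$, where $J\in\mathcal I_{i+1}$ is the $l$-th subinterval of $I$.

The absolute values of the coefficients of $K^{ij}(t-u)^j$ add up to at most $2^DK^{ij}$. Hence every frequency of $\psi(\mathbf p/Y)$ in the variable $r_j$ has size at most $2^DK^{ij}/Y$. For $1\le j\le d$, this is at most $K^{-D}$ by \eqref{eq:di}.

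The summand indexed by $h$ equals $F(\sum_jr_jv^j)$, where $v=K^i(h/R-u)\in[(l-1)/K,l/K]$. By \eqref{eq:spec}, its spectrum lies within $K^{-D}$ of $\xi_0(v,\dots,v^d)$.

Thus, after a dilation by $\xi_0$, the spectrum of $G_J$ lies within $4K^{-D}$ of the $l$-th arc in Theorem~\ref{thm:bdg}. Apply \eqref{eq:dec} and integrate over the frozen variables. The Jacobians on the two sides cancel, and we get
\[
\int|G_I|^{q_i}\le K^{\varepsilon-d(d+1)/2}\cdot\frac1K\sum_{\substack{J\in\mathcal I_{i+1}\\J\subset I}}\int|G_J|^{q_i}.
\]
By \eqref{eq:trivial}, $|G_J|^{q_i}\le|G_J|^{q_{i+1}}$. Averaging over $I$ finishes the proof.
\end{proof}

\subsection{Completion of the proof}

By \eqref{eq:trivial}, $M_\ell\lesssim Y^{D+1}$. For $1\le j\le D$, let $\ell_j$ be the number of indices $0\le i<\ell$ with $d_i\ge j$. Then
\[
\sum_{i=0}^{\ell-1}\frac{d_i(d_i+1)}2=\sum_{j=1}^Dj\ell_j,
\]
so iterating Lemma~\ref{lem:step} gives
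\[
M_0\lesssim R^\varepsilon Y^{D+1}\prod_{j=1}^DK^{-j\ell_j}.
\]
If $\ell_j=\ell$, then $K^{-j\ell_j}\lesssim R^{-j}$. Otherwise $d_{\ell_j}<j$, and \eqref{eq:di} gives $K^{-j\ell_j}\lesssim Y^{-1}$. Since $R\le Y\le R^2$, the factor with $j=1$ is $O(R^{-1})$ and every other factor is $O(Y^{-1})$. Therefore
\[
M_0\lesssim R^{\varepsilon-1}Y^2.
\]
Finally, $q_0\le D(D+1)$ and $|\psi(\mathbf p/Y)|\ge1/2$ on $[-Y,Y]^{D+1}$. So the left side of \eqref{eq:moment} is $O(M_0)$.\hfill$\square$

\appendix

\section{Definable families}\label{app:def}

By Wilkie's theorem \cite{Wilkie96}, the structure $(\R,+,\cdot,<,\exp)$ is o-minimal. We use three standard consequences, for which see \cite[Chapters 3, 6 and 7]{vdD98}.

\begin{itemize}
\item[(O1)] \emph{Monotonicity.} The germs at $+\infty$ of definable functions form a field $\mathcal H$ that is closed under differentiation. Each germ is eventually monotone.
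\item[(O2)] \emph{Cell decomposition.} Let $B:\R^{n+1}\to\R$ be definable and let $r\in\N$. Then $\R^n$ splits into finitely many definable cells $C$, each definably $C^r$-diffeomorphic to a cube $(0,1)^k$ with $0\le k\le n$, with the following property. For some continuous definable $\tau:C\to\R$, the function $B$ is $C^r$ on $\{(z,t):z\in C,\ t>\tau(z)\}$.
\item[(O3)] \emph{Definable choice and uniform finiteness.} Let $(\Gamma_\omega)$ be a definable family of subsets of $\R\times\R^n$. There is $M\in\N$ such that, for every $\omega$, the projection of $\Gamma_\omega$ to $\R$ is a union of at most $M$ points and open intervals. These can be chosen so that each interval carries a $C^1$ map to $\R^n$, with monotone coordinates, whose graph lies in $\Gamma_\omega$.
\end{itemize}

Write $\vartheta=t\,d/dt$. If $h\in\mathcal H$ is bounded, then $\vartheta h\to0$, since otherwise $|h|$ would grow at least like $\log t$. For nonzero $u\in\mathcal H$, put
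\[
\ord u=\lim_{t\to\infty}\frac{\vartheta u(t)}{u(t)}=\lim_{t\to\infty}\frac{\log|u(t)|}{\log t}\in[-\infty,\infty],
\]
and let $\ord0=-\infty$. If $\ord u$ is finite, repeated differentiation of $\vartheta u=(\vartheta u/u)\,u$ gives
\begin{equation}\label{eq:symbol}
t^ju^{(j)}(t)=O(|u(t)|)\qquad\text{for every }j\ge0.
\end{equation}

The next lemma says that the derivatives of $u$ cannot be cancelled by a combination of fixed germs with small coefficients.

\begin{lemma}\label{lem:transversal}
Let $u,v_1,\dots,v_k\in\mathcal H$, with $\ord u$ finite, and let $\eta>0$. For all sufficiently large $t$, the inequality
\begin{equation}\label{eq:transversal}
\frac1{|u(t)|}\max_{0\le j\le k}t^j\Bigl|u^{(j)}(t)+\sum_{i=1}^k\beta_iv_i^{(j)}(t)\Bigr|+|\beta|\ge t^{-\eta}
\end{equation}
holds for every $\beta\in\R^k$.
\end{lemma}

\begin{proof}
We claim that for any $w_1,\dots,w_k\in\mathcal H$ there is an operator
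\[
\mathcal D=1+\sum_{j=1}^kh_j\vartheta^j,\qquad h_j\in\mathcal H\text{ bounded},
\]
such that $\ord\mathcal Dw_i\le0$ for every $i$. If all $w_i$ have order at most $0$, take $\mathcal D=1$. Otherwise, relabel so that $\ord w_1>0$. Then $h=w_1/\vartheta w_1$ is bounded, and $\mathcal D_1=1-h\vartheta$ annihilates $w_1$. Induction on $k$ supplies an operator $\mathcal D_2$ for $\mathcal D_1w_2,\dots,\mathcal D_1w_k$. The product $\mathcal D=\mathcal D_2\mathcal D_1$ has the required form, because every $\vartheta^jh$ is bounded. This proves the claim.

Apply it to $w_i=v_i/u$. With $U=u+\sum_i\beta_iv_i$, we have
\[
1=\mathcal D1=\mathcal D(U/u)-\sum_i\beta_i\mathcal Dw_i.
\]
By \eqref{eq:symbol} for $1/u$, the first term on the right is $O(|u|^{-1}\max_{j\le k}t^j|U^{(j)}|)$. The second is $O(t^{\eta/2}|\beta|)$. The constants do not depend on $\beta$, so \eqref{eq:transversal} follows.
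\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
We argue in three steps.

\medskip
\noindent\textbf{Step 1. Growth of the derivatives.}
Let $b\in\mathcal S$ and put $c_b=\ord b\in[1,2)$. Then $b'\sim c_bb/t$, so $\ord b'=c_b-1$. This gives $b/b'=O(t)$ and $b''/b'=O(1/t)$. We also have $\ord b''=c_b-2$. For $c_b>1$, this follows from $tb''/b'\to c_b-1$. For $c_b=1$, we have $|b'|\to\infty$, so $b''$ is not integrable at infinity and $\ord b''\ge-1$. The reverse inequality follows from \eqref{eq:symbol}. Together with \eqref{eq:symbol}, these facts show that $b$ satisfies (R1) for large $t_0$ whenever $|c-c_b|<\eta$.

\medskip
\noindent\textbf{Step 2. Construction of the families.}
There are countably many functions $B:\R^{n+1}\to\R$ that are definable without parameters, and every $b\in\mathcal S$ equals $B(z,\cdot)$ on $[1,\infty)$ for one of them and some $z\in\R^n$. Fix such a $B$. Fix rationals $c\in[1,2)$ and $\eta>0$ with $(2n+20)\eta\le2-c$, and put $D=\lceil4/\eta\rceil$. Apply (O2) with $r=D+1$, choose one of the cells, and identify it with $(0,1)^k$. Write $b_z=B(z,\cdot)$ in these coordinates.

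For $t_0\in\N$, let $Z$ be the set of $z\in(0,1)^k$ such that $\tau(z)<t_0$, the function $b_z$ satisfies (R1), and \eqref{eq:transversal} holds for all $t\ge t_0$ and $\beta\in\R^k$ with each of the two choices
\begin{equation}\label{eq:choices}
(u,v_i)=(b_z'',\,\partial_{z_i}b_z'),\qquad(u,v_i)=(1,\,\partial_{z_i}b_z).
\end{equation}
Primes on $b_z$ denote derivatives in $t$. These conditions are first-order, so $Z$ is definable. Let $\F=\{b_z|_{[t_0,\infty)}:z\in Z\}$.

This construction produces countably many families. Given $b\in\mathcal S$, choose $B$, and then choose $c,\eta$ as above with $|c-c_b|<\eta$. By Step~1 and Lemma~\ref{lem:transversal}, the restriction of $b$ belongs to one of the corresponding families once $t_0$ is large.

\medskip
\noindent\textbf{Step 3. Verification of (R2) and (R3).}
Apply (O3) to the sets
\[
\{(s,z,\rho):\ s\in[N,2N],\ z\in Z,\ \rho_j=N^jb_z^{(j)}(s),\ |\rho_j-y_j|\le\Delta\ \ (1\le j\le k+1)\},
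\]
which are indexed by $(N,\Delta,y)$. The possible real values of $s$ form $O_\F(1)$ points and intervals. On each interval we obtain $C^1$ maps $z(s)$ and $\rho(s)$ with monotone coordinates. By the chain rule,
\[
\rho_j'(s)=N^j\Bigl(u^{(j-1)}(s)+\sum_iz_i'(s)\,v_i^{(j-1)}(s)\Bigr),
\]
where $(u,v_i)$ is the first choice in \eqref{eq:choices} at the parameter $z(s)$. Use \eqref{eq:transversal} with $\beta=z'(s)$, together with the bound $|u(s)|\gtrsim N^{c-2-\eta}$ from (R1). This gives
\[
1\lesssim N^{2\eta}\bigl(N^{1-c}|\rho'(s)|+|z'(s)|\bigr).
\]
Each $\rho_j$ has total variation at most $2\Delta$, and each $z_i$ has total variation at most $1$. Integrating, we see that the interval has length $O(N^{2\eta}(1+\Delta N^{1-c}))$. This proves (R2).

For (R3), treat $s$ as a further index, let $m$ be a real variable, and apply (O3) to
\[
\{(m,z,\rho):\ z\in Z,\ \rho_j=N^j(m+b_z)^{(j)}(s),\ |\rho_j-y_j|\le\Delta\ \ (0\le j\le k)\}.
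\]
On each resulting interval,
\[
\rho_j'(m)=N^j\Bigl(u^{(j)}(s)+\sum_iz_i'(m)\,v_i^{(j)}(s)\Bigr),
\]
now with the second choice in \eqref{eq:choices}. Hence $1\lesssim N^\eta(|\rho'(m)|+|z'(m)|)$, and the interval has length $O(N^\eta(1+\Delta))$. This proves (R3).
\end{proof}

\section{Two counterexamples}\label{app:counter}

We use a standard form of Rokhlin's lemma. If $T$ is aperiodic and $H\in\N$, there is a set $B_H$ such that
\begin{equation}\label{eq:marker}
\mu(B_H)\le1/H,\qquad\mu\Bigl(\bigcup_{m=0}^{2H}T^{-m}B_H\Bigr)=1.
\end{equation}
One may take a set that is maximal, modulo null sets, among those whose first $H$ iterates are disjoint.

\begin{proof}[Proof of Theorem \ref{TB}]
\textbf{Part I. Unbounded functions.}
Take an integer $k>10p$ and distinct $c_1,\dots,c_k\in[7/5,3/2]$. Write $b_\alpha(t)=\sum_i\alpha_it^{c_i}$, and fix a dense sequence $(\alpha^{(l)})_{l\ge1}$ in $(1,2)^k$. For each $l$, put
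\[
N=2^l,\qquad R=\lfloor N^{1-2/k}\rfloor,\qquad H=\lfloor N^{13/10}\rfloor,
\]
\[
E_l=\bigcup_{N\le n<N+R}\ \bigcup_{i=-1}^1T^{\lfloor b_{\alpha^{(l)}}(n)\rfloor+i}B_H,\qquad f_l=\frac{lN}R\,1_{E_l}.
\]
Then $\|f_l\|_p^p\lesssim_pl^pN^{2p/k-3/10}\le l^p2^{-l/10}$, so $f=\sum_lf_l$ belongs to $L^p(\mu)$.

Solving a Vandermonde system, choose $\gamma_1,\dots,\gamma_k$ with $\sum_i\gamma_i=1$ and $\sum_i\gamma_ic_i^j=0$ for $1\le j<k$. The function $\Phi(t)=\sum_i\gamma_it^{c_i}$ then satisfies $\Phi(t)=1+O(|t-1|^k)$ on $[1,2]$.

By \eqref{eq:marker}, almost every $x$ has, for every $l$, an integer $m\in[0,2H]$ with $T^mx\in B_H$. Fix such an $x$, and let
\[
U_l=\{\alpha\in\R^k:\ |b_\alpha(n)-b_{\alpha^{(l)}}(n)-m|<1\text{ for }N\le n<N+R\}.
\]
This set is open. The function $m\Phi(t/N)$ is a combination of the powers $t^{c_i}$ with coefficients $O(N^{-1/10})$, and it equals $m+O(N^{-7/10})$ on $[N,N+R]$. So, for large $l$, the set $U_l$ contains a point within $O(2^{-l/10})$ of $\alpha^{(l)}$. Hence $\bigcup_{l\ge L}U_l$ is dense in $(1,2)^k$ for every $L$, and a residual set of $\alpha$ lies in infinitely many $U_l$.

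If $\alpha\in U_l$, then $T^{\lfloor b_\alpha(n)\rfloor}x\in E_l$ for $N\le n<N+R$. The average \eqref{eq:avg} of length $2N$ is therefore at least $l/2$. This proves (i).

\medskip
\noindent\textbf{Part II. Smooth perturbations.}
Put $N_l=10^l$ and $H_l=\lfloor N_l^\gamma\rfloor$, and let
\[
E=\bigcup_{l\ge l_0}\ \bigcup_{N_l\le n<2N_l}T^{\lfloor n^c\rfloor}B_{H_l}.
\]
Since $\gamma>1$, we have $\mu(E)\le\sum_{l\ge l_0}N_l/H_l<\varepsilon$ for large $l_0$. For almost every $x$, choose integers $m_l\in[0,2H_l]$ with $T^{m_l}x\in B_{H_l}$. Take $\omega\in C_c^\infty((1/2,3))$ equal to $1$ on $[1,2]$, and set
\[
\phi(t)=\sum_{l\ge l_0}m_l\,\omega(t/N_l).
\]
The summands have disjoint supports, so $\phi^{(j)}(t)=O_j(t^{\gamma-j})$. For $N_l\le n<2N_l$ we have $\lfloor n^c+\phi(n)\rfloor=\lfloor n^c\rfloor+m_l$, and hence $T^{\lfloor n^c+\phi(n)\rfloor}x\in E$. The average of length $2N_l$ is thus at least $1/2$, which proves (ii).
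\end{proof}

\end{document}
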